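\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\nf}{\operatorname{nf}}

\begin{document}
\title[Context-Free Loop Problems]{Context-Free Loop Problems \\ and Hyperbolic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large-scale geometry of monoids with context-free \textit{loop problem}. A group with this property is quasi-isometric to a tree, by the theorem of Muller and Schupp. We show that for monoids the role of trees is taken by hyperbolic spaces. For every hyperbolic group $G$ we construct a monoid of bounded geometry which has context-free loop problem and is quasi-isometric to $G * F_2$. Conversely, every monoid of bounded geometry with context-free loop problem is hyperbolic. Hence a connected graph of bounded degree embeds quasi-isometrically in such a monoid exactly if it is hyperbolic, and a finitely generated group with infinitely many ends is quasi-isometric to such a monoid exactly if it is hyperbolic.
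\end{abstract}

\section{Introduction}

A finitely generated group has context-free word problem precisely when it is virtually free \cite{Muller83,Dunwoody85}. The proof is geometric. A grammar for the word problem cuts every loop in the Cayley graph into small triangles, so that the graph resembles a tree, and the algebraic conclusion is drawn from this.

Kambites \cite{Kambites} associated to each finitely generated monoid its \textit{loop problem}: the language of labels of loops at the identity in the Cayley graph, where edges may be traversed in either direction. For a group this is the word problem. He asked, in Section~6 of that paper, for a characterisation of the monoids in which it is context-free. Answers are known for completely simple and completely zero-simple semigroups \cite{Kambites,KambitesRees}, and Nyberg-Brodda \cite{Nyberg} determined the special monoids whose Cayley graphs are context-free in the sense of \cite{Muller85}. In each case the answer is given by virtually free subgroups. For right cancellative monoids the triangulation argument itself survives, since a word labels at most one path from each vertex (compare \cite{CSW,Rodaro}). All of this suggests that a context-free loop problem should make the Cayley graph tree-like, at least if the graph has bounded degree and multiplication by a generator cannot shorten an element by much. We say that such monoids have \textit{bounded geometry}; they include all finitely generated groups.

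The aim of this article is to show that this expectation is false, and to identify what replaces it. \textit{For every hyperbolic group $G$ there is a monoid of bounded geometry, with context-free loop problem, whose Cayley graph is quasi-isometric to $G * F_2$} (Theorem~\ref{thm_main}); here $F_2$ is the free group of rank two. \textit{Conversely, every monoid of bounded geometry with context-free loop problem has hyperbolic Cayley graph} (Theorem~\ref{thm_converse}). Together these determine exactly which graphs of bounded degree can occur inside such monoids, and which groups with infinitely many ends are quasi-isometric to them. This is a geometric answer to Kambites' question. We do not give an algebraic classification, but our results show that one cannot be reached by the route of Muller and Schupp.

The construction is the main point. A grammar must account for the \textit{label} of every loop, but without right cancellation it need not account for the loop itself. We build a graph containing many loops which are far from tree-like, in such a way that each has the same label as a loop which a pushdown automaton can follow. Hyperbolicity is what makes the exchange possible. The converse is much easier, and adapts the arguments by which Gilman \cite{Gilman} and Duncan and Gilman \cite{Duncan} relate grammars to thin triangles.

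There are six further sections. Section~\ref{sec_acts} fixes terminology, and Section~\ref{sec_hyp} collects some facts about hyperbolic groups. In Section~\ref{sec_construction} we associate to each hyperbolic group an action of a free monoid, and in Section~\ref{sec_straight} we prove that this action has context-free loop problem. Section~\ref{sec_monoid} converts the action into a monoid. Finally, Section~\ref{sec_converse} proves the converse, draws the consequences, and raises two questions.

\section{Acts and Loop Problems}\label{sec_acts}

In this section we extend the loop problem from monoids to actions. We assume familiarity with context-free languages \cite{Berstel} and with quasi-isometries and hyperbolic spaces \cite{Bridson}.

Let $X$ be a finite alphabet, let $\ol{X} = \{\ol{x} \mid x \in X\}$ be a disjoint copy, and put $\hat{X} = X \cup \ol{X}$. Letters of $X$ are \textit{positive} and those of $\ol{X}$ are \textit{negative}. We extend the bar to an order-reversing involution of $\hat{X}^*$.

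An \textit{act} over $X$ is a set $A$ with a right action of $X^*$ and a \textit{root} $1 \in A$ such that $A = 1 \cdot X^*$. Its \textit{graph} has vertex set $A$ and an edge labelled $x$ from $p$ to $p \cdot x$, for all $p \in A$ and $x \in X$. A path may traverse this edge backwards, reading $\ol{x}$. The \textit{loop problem} $L(A)$ is the set of labels of paths from $1$ to $1$. Distances $d(p,q)$ are always measured in the undirected graph, while the \textit{length} $\ell(p)$ is the least length of a positive word $u$ with $1 \cdot u = p$.

A monoid $M$ generated by $X$ is an act under right multiplication. Its graph is the Cayley graph, and $L(M)$ is the loop problem of \cite{Kambites}. Whether $L(M)$ is context-free does not depend on the finite generating set \cite[Section~4]{Kambites}, and neither does the quasi-isometry type of the graph.

An act has \textit{bounded geometry} if its graph has bounded degree and there is a constant $\lambda$ such that
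\begin{equation}\label{eq_lip}
|\ell(p) - \ell(q)| \leq \lambda\, d(p,q) \qquad \text{for all } p, q \in A.
\end{equation}
A monoid has bounded geometry if this holds for some finite generating set.

A \textit{valley} in a word over $\hat{X}$ is an occurrence of a factor $\ol{x}y$ with $x,y \in X$. A word is \textit{reduced} if $x \neq y$ in each of its valleys. If $w$ is reduced then so is $\ol{w}$.

\begin{lemma}\label{lem_reduce}
Let $A$ be an act on which every letter acts surjectively. If some context-free language $L' \subseteq L(A)$ contains all the reduced words of $L(A)$, then $L(A)$ is context-free.
\end{lemma}
\begin{proof}
The word $\ol{x}x$ labels a loop at every vertex, and every path with this label is a loop. So inserting or deleting such a factor does not affect membership of $L(A)$. Hence $L(A)$ is obtained from $L'$ by inserting, between letters and at the ends, words generated by the grammar $Z \to \epsilon \mid \ol{x} Z x Z$ ($x \in X$). This operation preserves context-freeness.
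\end{proof}

\section{Hyperbolic Groups}\label{sec_hyp}

In this section we record what we need about hyperbolic groups. From here until the end of Section~\ref{sec_monoid}, $G$ is a hyperbolic group and $S \subseteq G \setminus \{1\}$ is a finite generating set closed under inversion. For elements of $G$, the symbol $d$ denotes the word metric, and $|g| = d(1,g)$ is called the \textit{height} of $g$.

Order $S$, and let $\nf(g)$ be the shortlex least word representing $g$. These \textit{normal forms} constitute a prefix-closed regular language \cite[Theorems~2.5.1 and~3.4.5]{Epstein}. We call $gs$ a \textit{child} of $g$ if $\nf(gs) = \nf(g)s$, or equivalently if $\nf(gs)$ ends in $s$. For $0 \leq h \leq |g|$, the \textit{ancestor} $g[h]$ is the element represented by the prefix of $\nf(g)$ of length $h$.

\begin{lemma}\label{lem_thin}
There is an integer $\delta \geq 1$ with the following properties.
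\begin{itemize}
\item[(i)] If $d(g,g') \leq 1$ and $h \leq \min(|g|,|g'|)$ then $d(g[h],g'[h]) \leq \delta$.
\item[(ii)] If $h \leq |g| - d(g,g')$ then $d(g[h],g'[h]) \leq \delta$.
\item[(iii)] If $g_0, \dots, g_n$ have equal height and consecutive terms are within distance $\delta$, then $d(g_0,g_n) \leq \phi(n)$, where $\phi(n) = \delta + 4\delta \log_2(2n+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since triangles are thin, there is an integer $\delta_0$ with $d(g[h],g'[h]) \leq \delta_0$ whenever $2h \leq |g| + |g'| - d(g,g')$. Parts (i) and (ii) follow with $\delta = \delta_0 + 2$.

Part (iii) is clear for $n \leq 1$. Otherwise, discard every second term, keeping the two ends, and replace each remaining term by its ancestor $2\delta$ levels lower (or by $1$, if the height is less than $2\delta$). By (ii) we obtain a sequence of the same kind with $\lceil n/2 \rceil$ steps, and each end has moved by at most $2\delta$. Induction gives $d(g_0,g_n) \leq \delta + 4\delta\lceil \log_2 n\rceil$.
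\end{proof}

The \textit{type} of $g \in G$ records, for each $s \in S \cup \{1\}$, the number $|gs| - |g|$ and the last letter of $\nf(gs)$, if there is one. There are finitely many types. Given a finite set $\Delta \subseteq G$, call a word $d_1 \dots d_h$ over $\Delta$ \textit{ascending} if the product $d_1 \cdots d_i$ has height $i$ for every $i \leq h$.

\begin{lemma}\label{lem_type}
For each finite $\Delta \subseteq G$ there is a deterministic finite automaton whose state, after reading an ascending word over $\Delta$, determines the type of the element which that word represents.
\end{lemma}
\begin{proof}
Let $d_1 \dots d_h$ be ascending, put $r_i = d_1 \cdots d_i$ and $g = r_h$, and fix $s \in S \cup \{1\}$. Since $d(r_i,r_j) \geq |i-j|$, the $r_i$ form a quasi-geodesic with constants depending only on $\Delta$. By stability of quasi-geodesics \cite[Theorem~III.H.1.7]{Bridson}, each $r_i$ is uniformly close to a vertex on the path $\nf(gs)$. Comparing heights, it is within a uniform distance $C$ of the vertex of height $\min(i,|gs|)$.

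Now let a nondeterministic automaton guess, in step with its input, a word over $S$ of length $h-1$, $h$ or $h+1$. It checks that this word is a normal form, keeps track of the difference between corresponding prefixes as long as this lies in the ball of radius $C+1$, and checks that the final difference is $s$. There is a successful run, and every successful run guesses $\nf(gs)$. The automaton can remember the last letter guessed and the difference in length. Apply the subset construction, and take the product over all $s$.
\end{proof}

\section{The Construction}\label{sec_construction}

In this section we define an act $A$ from the group $G$. Informally, positive words can climb the tree of normal forms. Beside each element of $G$ lies a \textit{sink}, where a path may wait while any word is read, and each valley allows a path to pass from one sink to a neighbouring one. The remaining vertices ensure that every letter acts surjectively, and that a path can escape to a sink wherever it turns from descending the tree to climbing it.

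Let $X$ consist of $S$ and four new letters, one of which is called $c$. A \textit{tag} is a triple $(x,y,s)$, where $x$ and $y$ are distinct letters of $X$ and $s \in S \cup \{*\}$. Let $T = \{t_1, \dots, t_m\}$ be the set of tags. For each tag $t = (x,y,s)$ choose distinct letters $\alpha_t, \beta_t \in X \setminus \{x,y\}$.

Put $V = G \times T^*$, identifying $(g,\epsilon)$ with $g$. For $v \in V$, let $vt$ be the result of appending the tag $t$, and let $v^-$ be the result of deleting the last tag (with $g^- = g$ for $g \in G$). Let $\wt{V} = \{\wt{v} \mid v \in V\}$ be a disjoint copy of $V$, whose elements we call \textit{slides}, and put $A = V \cup \wt{V}$. If $v = (g,\omega)$ then both $v$ and $\wt{v}$ have \textit{location} $g$ and \textit{depth} $|\omega|$. The slides of depth zero are the \textit{sinks}.

The root of $A$ is $1 \in G$. The action is given by the following rules, in which $g \in G$, $v \in V$, $t \in T$ and $z \in X$.
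\begin{itemize}
\item[(A1)] $g \cdot s = gs$ if $s \in S$ and $gs$ is a child of $g$; also $g \cdot c = gt_1$; and $g \cdot z = \wt{g}$ for all other letters $z$.
\item[(A2)] If $t = t_i$ then $vt \cdot \alpha_t = vtt_1$ and, provided $i < m$, $vt \cdot \beta_t = vt_{i+1}$.
\item[(A3)] If $t = (x,y,*)$ then $vt \cdot x = v$ and $vt \cdot y = \wt{v^-}$.
\item[(A4)] If $t = (x,y,s)$ with $s \in S$ then $gt \cdot y = \wt{gs}$.
\item[(A5)] In all cases not covered by (A2)--(A4), $vt \cdot z = \wt{v}$.
\item[(A6)] $\wt{v} \cdot z = \wt{v^-}$.
\end{itemize}
Edges from an element of $G$ to a child are \textit{tree edges}, and those given by (A4) are \textit{crossings}. No other edge changes the location. Notice that positive letters take slides to slides, and that every letter labels a loop at every sink.

\begin{lemma}\label{lem_basic}
The set $A$ is an act of bounded geometry, on which every letter acts surjectively.
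\end{lemma}
\begin{proof}
For $v = (g, t_{i_1} \dots t_{i_k})$ put $\|v\| = \|\wt{v}\| = |g| + i_1 + \dots + i_k$. By (A1) and (A2), $v$ is reached from the root by a positive word of length $\|v\|$. If $t = (x,y,s)$ with $s \in S$ then $vt \cdot x = \wt{v}$, so $\wt{v}$ is reached by a positive word of length at most $\|v\| + m + 1$. Thus $A$ is an act.

No positive letter increases $\|\cdot\|$ by more than $1$, so $\|p\| \leq \ell(p) \leq \|p\| + m + 1$ for all $p \in A$. No edge changes $\|\cdot\|$ by more than $2m+1$, and \eqref{eq_lip} follows. The degree is bounded, since an edge moves the location by at most $1$ and affects at most two tags. Finally, $v = v(x,y,*) \cdot x$ for any $y \neq x$, and $\wt{v} = \wt{vt} \cdot x$ for any $t$.
\end{proof}

The next lemma compares the number of crossings which a word allows with the number needed to travel between sinks.

\begin{lemma}\label{lem_fuel}
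Let $w$ be a reduced word with $n$ valleys.
\begin{itemize}
\item[(i)] Every path labelled $w$ traverses crossings at most $2n+2$ times.
\item[(ii)] If $g,g' \in G$ and $d(g,g') \leq n$, then $w$ labels a path from $\wt{g}$ to $\wt{g'}$ which traverses crossings exactly $d(g,g')$ times.
\end{itemize}
\end{lemma}
\begin{proof}
A positive path which traverses a crossing arrives at a sink and stays there. So a positive path uses at most one crossing, and by reversal so does a negative path. Since $w$ is a product of at most $2n+2$ words, each positive or negative, (i) follows.

If $\ol{x}y$ is a valley of $w$ then $x \neq y$. So for any $h \in G$ and $s \in S$ this valley labels a path from $\wt{h}$ through $h(x,y,s)$ to $\wt{hs}$, using one crossing. Use $d(g,g')$ of the valleys in this way, and read all the other letters on loops at sinks.
\end{proof}

\section{Straightening Loops}\label{sec_straight}

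In this section we prove that $L(A)$ is context-free. We shall choose, for each reduced label, a loop using as few crossings as possible, and show that a pushdown automaton can follow it.

Let $\pi$ be a path in the graph of $A$. A step of $\pi$ along a tree edge or a crossing is a \textit{move}. A move along a tree edge is \textit{up} if its label is positive and \textit{down} otherwise. Let $\mu_1, \dots, \mu_r$ be the moves of $\pi$ in order, and suppose $\mu_a$ changes the location from $g_{a-1}$ to $g_a$. The sequence $g_0, \dots, g_r$ is the \textit{track} of $\pi$. For $a \leq b$, let $f(a,b)$ be the number of crossings among $\mu_{a+1}, \dots, \mu_b$.

Call an index $a$ \textit{free} if $\mu_a$ or $\mu_{a+1}$ is a crossing, or if $\mu_a$ is down and $\mu_{a+1}$ is up. Reversing $\pi$ takes free indices to free indices. We write $\pi(i)$ for the vertex reached after $i$ steps.

\begin{lemma}[The Escape Lemma]\label{lem_escape}
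Let $\pi$ have reduced label $w_1 \dots w_n$, and let $a < r$ be free. Then there are a time $i$, no later than the end of the move $\mu_{a+1}$, and an element $g$ with $d(g,g_a) \leq 1$, such that $w_1 \dots w_i$ labels a path from $\pi(0)$ to $\wt{g}$ using no more crossings than the first $i$ steps of $\pi$.
\end{lemma}
\begin{proof}
If $\mu_a$ or $\mu_{a+1}$ is a crossing then one of its ends is a sink, and an initial segment of $\pi$ will do.

So suppose that $\mu_a$ is down and $\mu_{a+1}$ is up, and that $\mu_{a+1}$ is step $j+1$. Then $\pi(j) = g_a \in V$. Let $k \leq j$ be greatest such that $w_k$ is negative. Step $k$ is no earlier than $\mu_a$, so $\pi(k-1)$ has location $g_{a-1}$ or $g_a$; call this location $g$. The letters $w_{k+1}, \dots, w_{j+1}$ are positive, and $w_k w_{k+1} = \ol{x}y$ with $x \neq y$.

A positive path ending in $V$ lies entirely in $V$, and an edge within $V$ lowers the depth by at most $1$. Hence $\pi(k)$ lies in $V$ and has depth at most $j-k$. Now consider $\pi(k-1) = \pi(k) \cdot x$. If this is a vertex $v \in V$, then it has depth at most $j-k+1$, and $\ol{x}y$ labels a path from $v$ through $v(x,y,*)$ to $\wt{v^-}$. If it is a slide $\wt{v}$, then it has depth at most $j-k$, and $\ol{x}y$ labels a loop at $\wt{v}$ through $\wt{vt_1}$.

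In either case we may follow $\pi$ for $k-1$ steps and then read $\ol{x}y$, without using a crossing, to reach a slide with location $g$ and depth at most $j-k$. By (A6), the $j-k$ positive letters $w_{k+2}, \dots, w_{j+1}$ take this slide to $\wt{g}$. So we may take $i = j+1$.
\end{proof}

Call a path \textit{economical} if its label is reduced, and no path with the same label and endpoints uses fewer crossings.

\begin{lemma}\label{lem_economy}
If $\pi$ is economical and $a \leq b$ are free, then
$$f(a,b) \leq 2\, d(g_a,g_b) + 7.$$
\end{lemma}
\begin{proof}
Put $e = d(g_a,g_b)$ and suppose that $f(a,b) \geq 2e+8$. Apply Lemma~\ref{lem_escape} to $\pi$ at $a$, and to the reverse of $\pi$ at $b$. We obtain a time $i$ no later than the end of $\mu_{a+1}$, a time $i'$ no earlier than the start of $\mu_b$, and sinks $\wt{g}$ and $\wt{g'}$ with $d(g,g') \leq e+2$. The part of $\pi$ before time $i$ can be replaced by a path to $\wt{g}$, and the part after time $i'$ by a path from $\wt{g'}$, keeping the labels and adding no crossings.

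Between times $i$ and $i'$ the path $\pi$ uses at least $2e+6$ crossings. By Lemma~\ref{lem_fuel}(i), the label of this part has at least $e+2$ valleys. By Lemma~\ref{lem_fuel}(ii), it also labels a path from $\wt{g}$ to $\wt{g'}$ with at most $e+2$ crossings. Joining the three pieces contradicts the choice of $\pi$.
\end{proof}

Since $\phi$ grows logarithmically, we may fix an integer $K \geq 4\delta$ so large that, for all $n \geq 0$,
\begin{equation}\label{eq_K}
n \leq 4K + 2\phi(n) + 7 \quad \text{implies} \quad \phi(n) + 4\delta \leq K.
\end{equation}
The following proposition says that an economical path cannot travel far sideways without first descending.

\begin{proposition}\label{prop_tame}
Let $\pi$ be economical. If $a \leq b$ and all of $g_a, \dots, g_b$ have height at least $h$, then $d(g_a[h], g_b[h]) \leq K$.
\end{proposition}
\begin{proof}
We use downward induction on $h$, the statement being vacuous for large $h$. Between $a$ and $b$, moves up and down leave the ancestor at height $h$ unchanged, while a crossing moves it by at most $\delta$, by Lemma~\ref{lem_thin}(i). Call an index $i$ \textit{low} if it is free and $|g_i| < h+K$.

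Suppose first that $[a,b]$ contains no low index. We claim that then $d(g_a[h],g_b[h]) \leq \delta$. If there is no free index in $[a,b]$ then $f(a,b) = 0$ and the claim is clear. Otherwise let $a_1$ and $b_1$ be the first and last free indices in $[a,b]$. Both ends of a crossing are free, so $g_a[h] = g_{a_1}[h]$ and $g_b[h] = g_{b_1}[h]$. An index strictly between $a_1$ and $b_1$ which is not free has a neighbouring index of smaller height. Hence the least height in $[a_1,b_1]$ occurs at a free index, and is at least $h+K$. By induction,
$$d(g_{a_1}[h+K],\, g_{b_1}[h+K]) \leq K,$$
and Lemma~\ref{lem_thin}(ii) proves the claim.

Now suppose there are low indices in $[a,b]$, and let $a'$ and $b'$ be the first and last. Put $n = f(a',b')$. Lemma~\ref{lem_thin}(iii) gives $d(g_{a'}[h], g_{b'}[h]) \leq \phi(n)$, and therefore $d(g_{a'},g_{b'}) \leq 2K + \phi(n)$. By Lemma~\ref{lem_economy} we have $n \leq 4K + 2\phi(n) + 7$, so that $\phi(n) + 4\delta \leq K$ by \eqref{eq_K}.

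If $a < a'$, then the claim applies to $[a,a'-1]$, and the move $\mu_{a'}$ shifts the ancestor by at most a further $\delta$. So in any case $d(g_a[h],g_{a'}[h]) \leq 2\delta$, and similarly $d(g_{b'}[h],g_b[h]) \leq 2\delta$. Adding the three estimates completes the induction.
\end{proof}

\begin{theorem}\label{thm_act}
The loop problem $L(A)$ is context-free.
\end{theorem}
\begin{proof}
Let $\Delta$ be the ball of radius $K+1$ about $1$ in $G$. We describe a pushdown automaton which guesses a path from the root, labelled by its input.

When the path is at a vertex with location $g$, the stack holds an ascending word $d_1 \dots d_h$ over $\Delta$ representing $g$, and above this the tags of the vertex. Each $d_i$ carries the state reached on $d_1 \dots d_i$ by the automaton of Lemma~\ref{lem_type}. The finite control records whether the vertex is a slide. By (A1)--(A6), the edges at a vertex are determined by this flag, its last two tags and, when the depth is at most $1$, the type of its location. So the automaton can choose any edge matching the next input letter.

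An edge which is not a move alters only the flag and the top of the word of tags. The ends of a move have at most one tag, which can be held briefly in the finite control. If the move changes the location from $g$ to $gs$, with $s \in S$, then the type of $g$ gives $|gs| - |g|$, and the ascending word is updated as follows:
\begin{itemize}
\item if $|gs| = h+1$, append $s$;
\item if $|gs| = h$, replace $d_h$ by the product $d_h s$;
\item if $|gs| = h-1$, replace the two letters $d_{h-1}$, $d_h$ by the product $d_{h-1} d_h s$ (or just delete $d_1$, if $h = 1$).
\end{itemize}
The run fails if the new letter lies outside $\Delta$. Otherwise the new word is ascending and represents $gs$. The automaton accepts if it ends at the root, so the language $L'$ which it accepts is contained in $L(A)$.

Now let $w \in L(A)$ be reduced, and let $\pi$ be an economical loop at the root labelled $w$. We show that the automaton can follow $\pi$. By induction on the number of moves, each partial product $r_i = d_1 \cdots d_i$ is the most recent term of the track having height $i$. Suppose a move has just arrived at $r_h$, with $h \geq 1$. The term of the track following the most recent visit to $r_{h-1}$ has height $h$, and the track has not fallen below height $h$ since then. By Proposition~\ref{prop_tame} this term is within $K$ of $r_h$. Hence $d(r_{h-1},r_h) \leq K+1$, and the new letter $r_{h-1}^{-1} r_h$ lies in $\Delta$.

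Thus $L'$ contains every reduced word of $L(A)$, and Lemmas~\ref{lem_reduce} and~\ref{lem_basic} complete the proof.
\end{proof}

\section{From Acts to Monoids}\label{sec_monoid}

In this section we place the act $A$ inside a monoid. Let $M$ be the set of tuples $(w,a_1,\dots,a_k)$, with $w \in X^*$, $k \geq 0$ and each $a_i \in A$. Define
$$(w,a_1,\dots,a_k)(w',a_1',\dots,a_l') = (w,a_1,\dots,a_{k-1},\, a_k \cdot w',\, a_1',\dots,a_l'),$$
where for $k = 0$ the right-hand side means $(ww',a_1',\dots,a_l')$. This multiplication is associative, with identity $(\epsilon)$. The monoid $M$ is generated by $X$ together with $e = (\epsilon,1)$.

The Cayley graph $\Gamma$ of $M$ is built from the tree $X^*$ by joining each vertex, by an edge labelled $e$, to the root of a new copy of the graph of $A$, and repeating this at every new vertex. Each edge labelled $e$ disconnects $\Gamma$.

To identify the geometry of $\Gamma$ we use a theorem of Whyte \cite{Whyte}: two non-amenable, uniformly discrete metric spaces with uniformly finite balls are bi-Lipschitz equivalent whenever they are quasi-isometric. The assembly of piecewise maps in the proof below follows Papasoglu and Whyte \cite{PW}.

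\begin{theorem}\label{thm_main}
For every hyperbolic group $G$, there is a finitely generated monoid of bounded geometry which has context-free loop problem, and whose Cayley graph is quasi-isometric to $G * F_2$.
\end{theorem}
\begin{proof}
We show that $M$ has these properties. The length of $(w,a_1,\dots,a_k)$ is $|w| + k + \sum_i \ell(a_i)$, so $M$ has bounded geometry by Lemma~\ref{lem_basic}.

A loop at the identity of $\Gamma$ is a loop in the tree $X^*$ interrupted by excursions across edges labelled $e$. Each excursion consists of such an edge, a loop at the root of a copy of $A$ (itself interrupted by excursions), and the same edge in reverse. The loop problem of $X^*$ is the Dyck language generated by $D \to \epsilon \mid x D \ol{x} D$ ($x \in X$). By Theorem~\ref{thm_act}, $L(A)$ has a context-free grammar, with start symbol $E$ say. Take these two grammars with disjoint nonterminals, replace each terminal letter $z$ in their productions by $zZ$, and add the productions $Z \to \epsilon \mid e Z E \ol{e} Z$. The words derived from $ZD$ are exactly those of $L(M)$.

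It remains to describe $\Gamma$ up to quasi-isometry. Form a graph $\Gamma'$ on the same vertices by keeping the edges of $X^*$ and those labelled $e$, and replacing the edges in each copy of $A$ by edges joining
$$g \text{ to } gs, \qquad v \text{ to } vt, \qquad v \text{ to } \wt{v} \qquad\quad (g \in G,\ s \in S,\ v \in V,\ t \in T).$$
Every edge of either graph joins vertices at uniformly bounded distance in the other. For example, $g$ and $gs$ are joined in $\Gamma$ through $\wt{g}$, a vertex $g(x,y,s)$ and $\wt{gs}$. So $\Gamma$ and $\Gamma'$ are quasi-isometric.

The edges of the first kind form a copy of the Cayley graph of $G$ in each copy of $A$; call these the \textit{sheets}. Let $\Lambda$ be the set of vertices on sheets. Every vertex $p$ is adjacent to $pe \in \Lambda$. Deleting the edges of all sheets leaves a disjoint union of trees, which we call \textit{bushes}. Each point of $\Lambda$ lies on one sheet and one bush, and the graph recording which sheets meet which bushes is a tree. The Cayley graph of $G * F_2$ has the same description, with cosets of $G$ for sheets and cosets of $F_2$ for bushes.

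A bush $B$ has bounded degree and no leaves, and each of its vertices is within distance $1$ of a vertex of degree at least three. Hence $B$ is quasi-isometric to $F_2$, and by Whyte's theorem $B \cap \Lambda$ is bi-Lipschitz equivalent to $F_2$. The constants are uniform, since all bushes except the one containing $X^*$ are isomorphic, by isomorphisms respecting $\Lambda$. Composing with a translation of $F_2$, we may prescribe the image of any one point.

Working outwards through the tree of sheets and bushes, we therefore obtain a bijection $\Lambda \to G * F_2$ which maps sheets isometrically onto cosets of $G$, and the sets $B \cap \Lambda$ onto cosets of $F_2$ by uniformly bi-Lipschitz maps. On both sides, the distance between two points is the sum of the distances travelled in the successive pieces between them. So this bijection is bi-Lipschitz, as required.
\end{proof}

\section{The Converse and Its Consequences}\label{sec_converse}

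In this section we show that nothing beyond hyperbolic geometry can occur. We use the following criterion of Masur and Schleimer, in the form given by Bowditch \cite[Proposition~3.1]{Bowditch}. Suppose that to each pair $p,q$ of vertices in a connected graph there is assigned a connected subgraph $\eta(p,q)$ containing them. Suppose that $\eta(p,q)$ has uniformly bounded diameter when $d(p,q) \leq 1$, and that $\eta(p,q)$ always lies in a uniform neighbourhood of $\eta(p,r) \cup \eta(r,q)$. Then the graph is hyperbolic.

\begin{theorem}\label{thm_converse}
Let $N$ be a finitely generated monoid with context-free loop problem which satisfies \eqref{eq_lip} for some finite generating set. Then the Cayley graph of $N$ is hyperbolic.
\end{theorem}
\begin{proof}
Call the generating set $Y$, and assume $\lambda \geq 1$. For $p \in N$ and $0 \leq j \leq \ell(p)$, let $p_j$ be the element represented by the prefix of length $j$ of the shortlex least positive word for $p$. This prefix is the shortlex least word for $p_j$. We first find a constant $C$ such that
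\begin{equation}\label{eq_fellow}
d(p_j,q_j) \leq C \quad \text{whenever} \quad 0 \leq j \leq \ell(p) - C\,(d(p,q)+1).
\end{equation}

The language of words $u \# w \$ \ol{v}$ with $u,v \in Y^*$ and $uw\ol{v} \in L(N)$ is context-free. Take a grammar for it in Chomsky normal form with no useless symbols, and let $k \geq 1$ be such that every nonterminal derives a word of length at most $k$. All the words derived from a given nonterminal contain the same markers. We identify positive words with the elements they represent, so that $uw\ol{v} \in L(N)$ exactly if $w$ labels a path from $u$ to $v$.

Let $u$ and $v$ be the shortlex least words for $p$ and $q$, and let $w$ label a path from $p$ to $q$ of length $n = d(p,q)$. In a derivation tree for $u \# w \$ \ol{v}$, the nodes whose yields contain both markers form a path from the root. Each has a yield $u'' \# w \$ \ol{v''}$, where $u = u'u''$ and $v = v'v''$. Replacing this yield by a word of length at most $k$ shows that $d(u',v') \leq k$. From one of these nodes to the next only one of $u'$ and $v'$ changes, so by \eqref{eq_lip} the length of $u'$ grows by at most $2k\lambda$.

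At the last of these nodes, the left child yields $u'' \# w'$ for some prefix $w'$ of $w$. Replacing this by a word of length at most $k$ shows that $d(u',q) \leq k+n$. Hence at this node $|u'| \geq \ell(p) - \lambda(k+2n)$.

Put $C = 6k\lambda$, and let $j$ be as in \eqref{eq_fellow}. Then $j \leq \ell(q)$, and some node has $j \leq |u'| \leq j + 2k\lambda$. At this node $|v'|$ differs from $j$ by at most $3k\lambda$. So $d(p_j,q_j) \leq 2k\lambda + k + 3k\lambda \leq C$, proving \eqref{eq_fellow}.

Now let $h(p,q)$ be the greatest $h \leq \min(\ell(p),\ell(q))$ such that $d(p_j,q_j) \leq C$ for all $j \leq h$. Let $\eta(p,q)$ consist of the paths through the $p_j$ and through the $q_j$, for $j \geq h(p,q)$, together with a geodesic joining their initial vertices. If $d(p,q) \leq 1$ then $\eta(p,q)$ has bounded diameter, by \eqref{eq_lip} and \eqref{eq_fellow}.

Given $p$, $q$ and $r$, put $h = \min(h(p,r),h(r,q))$ and $C' = C(2C+1)$. Then $d(p_h,q_h) \leq 2C$, and applying \eqref{eq_fellow} to $p_h$ and $q_h$ gives $h(p,q) \geq h - C'$. Consider $p_j$ with $j \geq h(p,q)$. If $j \geq h(p,r)$ then $p_j \in \eta(p,r)$. If $h(r,q) \leq j < h(p,r)$ then $p_j$ is within $C$ of $r_j \in \eta(r,q)$. Otherwise $h - C' \leq j < h$, and $p_j$ is within $C'$ of $p_h$, to which one of the first two cases applies. The vertices $q_j$ are treated symmetrically, and the joining geodesic has length at most $C$. So the criterion applies.
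\end{proof}

Combining the two theorems, we obtain the characterisations promised in the introduction.

\begin{corollary}
A connected graph of bounded degree embeds quasi-isometrically in the Cayley graph of some monoid of bounded geometry with context-free loop problem if and only if it is hyperbolic.
\end{corollary}
\begin{proof}
A connected graph which embeds quasi-isometrically in a hyperbolic graph is hyperbolic, so necessity follows from Theorem~\ref{thm_converse}. Conversely, by a theorem of Bonk and Schramm \cite{Bonk}, a hyperbolic graph of bounded degree embeds quasi-isometrically in some real hyperbolic space $\mathbb{H}^n$. Apply Theorem~\ref{thm_main} to a cocompact lattice in the isometry group of $\mathbb{H}^n$, which exists by \cite{Borel}.
\end{proof}

\begin{corollary}
A finitely generated group with infinitely many ends is quasi-isometric to a monoid of bounded geometry with context-free loop problem if and only if it is hyperbolic.
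\end{corollary}
\begin{proof}
Necessity again follows from Theorem~\ref{thm_converse}. Papasoglu and Whyte \cite{PW} showed that two accessible groups with infinitely many ends are quasi-isometric if their terminal splittings over finite groups have the same set of quasi-isometry types of one-ended vertex groups. A hyperbolic group $G$ is finitely presented, and hence accessible \cite{Dunwoody85}. If it has infinitely many ends, it is therefore quasi-isometric to $G * F_2$, and Theorem~\ref{thm_main} applies.
\end{proof}

In particular, monoids of bounded geometry with context-free loop problem can have arbitrarily large asymptotic dimension. Moreover, having context-free loop problem is not a quasi-isometry invariant of such monoids: the free product of a closed hyperbolic surface group with $F_2$ lacks this property, but is quasi-isometric to a monoid which has it.

Our monoids are not right cancellative, and we do not claim that they are finitely presented. Their Cayley graphs also have infinitely many ends. We conclude with two questions about these features.

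\begin{question}
If a finitely presented monoid of bounded geometry has context-free loop problem, must its Cayley graph be quasi-isometric to a tree?
\end{question}

\begin{question}
Can a monoid of bounded geometry with context-free loop problem be quasi-isometric to a one-ended hyperbolic group?
\end{question}

\end{document}
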